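\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\St}{\operatorname{St}}

\title[Additive genus 1 curves and elliptic surfaces]{Spherical objects on additive genus 1 curves and autoequivalences of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the autoequivalences of a Kodaira curve of type III or IV act transitively on its spherical objects. This completes the answer to a question of Polishchuk for reduced Kodaira fibres. We also compute the two autoequivalence groups in terms of the Artin groups of types $A_3$ and $D_4$. As an application, we prove Uehara's conjecture on autoequivalences of elliptic surfaces whenever all reducible fibres are reduced.
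\end{abstract}
\maketitle

\centerline{\sc Introduction}

Let $C$ be a connected reduced projective curve over $\C$ with trivial dualizing sheaf. A perfect complex $E$ on $C$ is \emph{spherical} if $\Ext^*(E,E)\simeq\C\oplus\C[-1]$. Examples are line bundles and structure sheaves of smooth points. Each spherical object defines a twist autoequivalence $T_E$ \cite{ST}. While studying the Yang--Baxter equation, Polishchuk \cite{Pol} asked whether the autoequivalences of $\Perf(C)$ act transitively on spherical objects.

Such a curve is smooth, a cycle of rational curves, or an elliptic $n$-fold curve \cite[Lem.\ 3.3]{Smy}. Those with planar singularities are the reduced Kodaira fibres $\mathrm I_n$, II, III and IV. The last three are the elliptic $n$-fold curves with $n=1,2,3$. The answer is known to be positive for irreducible curves \cite{BK} and for cycles \cite{Opp}. We settle the two remaining Kodaira types.

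\medskip\noindent
{\bf Theorem A.} {\it Let $C$ be of type III or IV. Every spherical object of $\Perf(C)$ is isomorphic to $g(\OO_x)[k]$, where $x$ is a smooth point and $g$ lies in the group generated by $T_\OO$ and $\Pic(C)$.}
\medskip

The key ingredient is the correspondence of Lekili and Polishchuk \cite{LP1,LP2} between $n$-pointed curves of genus $1$ and $A_\infty$-structures on a graded algebra $E_{1,n}$. The curves in Theorem A are the $\G_m$-fixed points of their moduli spaces. At such a point the weight on $E_{1,n}$ equals the degree. Adding the two gradings turns the equivariant category into one of Calabi--Yau dimension $2$, governed by a star-shaped graph with $n$ legs. For $n=2,3$ this graph is $A_3$ or $D_4$. We show that every spherical object can be moved into the equivariant category, and then simplify it using the root system.

Write $\Br$ for an Artin group, $\Delta$ for its Garside element, and $\mathfrak S_n$ for the symmetric group permuting the legs.

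\medskip\noindent
{\bf Theorem B.} {\it Let $C$ be of type III $(n=2)$ or IV $(n=3)$. There is an exact sequence
$$1\to\G_a^{n+1}\rtimes\G_m\to\Aut\Perf(C)\to\Lambda_n\to1,$$
where
$$\Lambda_2=\Br(A_3)\rtimes\mathfrak S_2,\qquad
\Lambda_3=\bigl((\Br(D_4)\rtimes\mathfrak S_3)\times\Z[1]\bigr)\big/(\Delta=[2]).$$}

Now let $S$ be a smooth projective relatively minimal elliptic surface with $\kappa(S)\ne0$, and let $F$ be a smooth fibre. Let $B$ be the group generated by the twists $T_{\OO_\Gamma(a)}$, where $\Gamma$ is a $(-2)$-curve and $a\in\Z$. The action on rank and degree along $F$ defines a homomorphism $\Theta:\Aut D^b(S)\to\mathrm{SL}_2(\Z)$. Uehara \cite{Ueh} determined its image and conjectured that
$$\ker\Theta=\bigl(\langle B,\ \otimes\OO_S(D)\mid D\cdot F=0\rangle\rtimes\Aut S\bigr)\times\Z[2].$$
He proved this when every reducible fibre is non-multiple of type $\mathrm I_n$.

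\medskip\noindent
{\bf Theorem C.} {\it Uehara's conjecture holds for $S$ if every reducible fibre is reduced, that is, of type $\mathrm I_n$, III or IV.}
\medskip

We do not settle either problem in full. Polishchuk's question for the non-planar elliptic $n$-fold curves, $n\ge4$, is not answered here. Neither is Uehara's conjecture in the presence of a non-reduced reducible fibre.

\emph{Relation to previous work.} Simple vector bundles on curves of types III and IV were classified in \cite{BDG}, but that work does not treat complexes. The results for cycles in \cite{Opp} rest on gentle algebras, which are not available for these curves. Our Proposition \ref{reduce} is a version of results of Bapat, Deopurkar and Licata \cite{BDL} and of Hara and Wemyss \cite{HW} on 2-Calabi--Yau categories. We include a proof adapted to our setting. Using a second grading to change the Calabi--Yau dimension goes back to \cite{KS}, and making rigid objects $\G_m$-equivariant is an idea from \cite{Sei}. Like Uehara's theorem, Theorem C uses the work of Ishii and Uehara \cite{IU} on chains of $(-2)$-curves. Twists in the components of an $\mathrm I_n$ fibre are studied further in \cite{Ara}.

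\emph{Outline of Sections.} Section 1 makes spherical objects equivariant. Section 2 studies the equivariant category and proves Theorems A and B. Section 3 proves Theorem C.

\noindent
{\it Conventions.} The ground field is $\C$. Autoequivalences are of Fourier--Mukai type and are taken up to isomorphism. A line bundle also denotes the functor of tensoring with it. For a smooth point $p$ of a curve as above, $T_{\OO_p}\simeq\OO(p)$ \cite{ST}.

\section{The elliptic $n$-fold curve and the algebra $E_{1,n}$}

\subsection{The curve and its symmetries}

Fix $n\ge2$. The elliptic $n$-fold curve $C$ is glued from $n$ projective lines with coordinates $x_i$. Its local ring at the singular point consists of the tuples $(f_i)$ with
$$f_1(0)=\dots=f_n(0),\qquad \textstyle\sum_if_i'(0)=0.$$
Put $y_i=1/x_i$, and let $p_i$ be the point $y_i=0$.

The description of the local ring gives $\Pic(C)\simeq\Z^n\oplus\C$. A divisor $\sum m_pp$ on the smooth locus is sent to its multidegree and the number $\sum m_py(p)$. For $E\in\Perf(C)$ we write $r(E)$ for the rank and $(d(E),c(E))\in\Z^n\oplus\C$ for the determinant. These invariants identify $K_0(\Perf C)$ with $\Z^{n+1}\oplus\C$.

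The group $U=\G_a^{n+1}$ acts on $\Perf(C)$. The coordinate $u_0$ acts through $\Pic^0(C)=\C$, and $u_i$ acts by the translation $y_i\mapsto y_i+u_i$. The action preserves $r$ and $d$, and
\begin{equation}\label{det}
c(uE)=c(E)+r(E)u_0+\textstyle\sum_id_i(E)u_i.
\end{equation}
The group $\G_m$ rescales all the $y_i$ simultaneously, and hence rescales $c$. Set $\mathbf G=U\rtimes\G_m$. Finally, $\mathfrak S_n$ permutes the components.

\subsection{Input from the moduli of $A_\infty$-structures}

The objects $G_0=\OO_C$ and $G_i=\OO_{p_i}$ split-generate $\Perf(C)$. Their Ext-algebra $E_{1,n}$ is generated by elements
$$A_i\in\Hom(G_0,G_i),\qquad B_i\in\Ext^1(G_i,G_0),$$
subject to $B_iA_i=B_jA_j$ and $A_iB_j=0$ for $i\ne j$. We use the following results of Lekili and Polishchuk (\cite{LP2} and \cite[\S1.1, \S1.3]{LP1}).

\begin{thm}\label{LP}
Consider $n$-pointed curves of arithmetic genus $1$ with $h^0(\OO(p_i))=1$ and $\OO(\sum p_i)$ ample, together with a non-zero section of the dualizing sheaf. Their moduli space is $\G_m$-equivariantly isomorphic to the moduli space of minimal $A_\infty$-structures on $E_{1,n}$. The elliptic $n$-fold curve corresponds to the trivial structure. Moreover, $HH^1(E_{1,n})$ vanishes in negative internal degrees.
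\end{thm}

The $G_j$ have natural $\G_m$-linearizations. Normalize weights so that the line $\Ext^1(G_i,G_0)=T_{p_i}C$ has weight $1$. Since $A_i$ has weight $0$, weight and degree coincide on $E_{1,n}$.

\begin{lem}\label{rigid}
An autoequivalence $\Phi$ with $\Phi(G_j)\simeq G_j$ for all $j$ is given by an element of $\G_m$.
\end{lem}

\begin{proof}
By Theorem \ref{LP}, $\Phi$ is an $A_\infty$-automorphism of the formal algebra $E_{1,n}$ that fixes the idempotents. Its linear part rescales the $A_i$ and the $B_i$. After changing the isomorphisms $\Phi(G_j)\simeq G_j$, it fixes all $A_i$. The relations then force it to multiply all $B_i$ by one scalar, which we remove using $\G_m$. The lowest remaining higher term is a Hochschild cocycle of total degree $1$ and negative internal degree. It is a coboundary, so a homotopy removes it. By induction $\Phi$ is isomorphic to the identity.
\end{proof}

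\subsection{Spherical objects are equivariant}

Let $\KK$ be the category of $\G_m$-equivariant perfect complexes on $C$.

\begin{prop}\label{equiv}
Let $E\in\Perf(C)$ be spherical. Then $(r(E),d(E))\ne0$. If $c(E)=0$, then $E$ lifts to $\KK$.
\end{prop}

\begin{proof}
Choose a smoothing of $C$ over $\C[[t]]$. As $\Ext^2(E,E)=0$, the object $E$ extends to a perfect complex on the total space \cite{Lie}. Its restriction to the geometric generic fibre is spherical by semicontinuity. It is therefore a shift of a non-zero sheaf, so its rank and degree are not both zero. These numbers are $r(E)$ and $\sum d_i(E)$, which proves the first claim.

Simple complexes without negative Ext groups form an algebraic space, whose tangent space at $E$ is $\Ext^1(E,E)=\C$ \cite{Lie}. So the stabilizer of $E$ in $\mathbf G$ has codimension at most $1$. It is contained in the stabilizer of $\det E$. Suppose $c(E)=0$. By \eqref{det} and the first claim, the stabilizer of $\det E$ is $U'\rtimes\G_m$ for a hyperplane $U'\subset U$. This group is connected of codimension $1$, so the two stabilizers agree. In particular $\G_m$ fixes $E$.

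Pairs consisting of $\lambda\in\G_m$ and an isomorphism $\lambda^*E\simeq E$ form a central extension of $\G_m$ by $\G_m$, and such an extension splits. A splitting is a descent datum for $C\to[C/\G_m]$. It is effective because $E$ has no negative Ext groups.
\end{proof}

\section{The equivariant category}

\subsection{A bounded $t$-structure}

For $E,F\in\KK$ let $\Ext^d(E,F)_w$ be the part of weight $w$, and put
$$\Hom^m(E,F)=\bigoplus_{d+w=m}\Ext^d(E,F)_w.$$
Let $\theta$ be the twist by a character followed by $[-1]$, normalized so that
$$\Hom^m(E,F)=\bigoplus_w\Hom_\KK(E,\theta^wF[m]).$$
The line $H^1(\OO_C)$ has weight $1$, so Serre duality becomes
\begin{equation}\label{CY}
\Hom^m(E,F)\simeq\Hom^{2-m}(F,E)^\vee.
\end{equation}

Set $S_0=G_0$ and $S_i=G_i[-1]$ for $i\ge1$. Since weight equals degree on $E_{1,n}$, we find:
\begin{itemize}
\item $\Hom^*(S_j,S_j)=\C\oplus\C[-2]$;
\item $\Hom^*(S_0,S_i)$ and $\Hom^*(S_i,S_0)$ are lines in degree $1$, for $i\ge1$;
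\item $\Hom^*(S_i,S_j)=0$ for distinct $i,j\ge1$.
\end{itemize}
So the objects $\theta^wS_j$ form a simple-minded collection. They are the simple objects of the heart $\HH$ of a bounded $t$-structure on the triangulated category that they generate. A category with a bounded $t$-structure is split-closed, and the $\theta^wS_j$ split-generate $\KK$. Hence this is a $t$-structure on $\KK$. Its heart has finite length and is preserved by $\theta$. From now on $H^k$ denotes cohomology for this $t$-structure.

The twists $T_0=T_\OO$ and $T_i=\OO(p_i)$ act on $\KK$, compatibly with the forgetful functor. They satisfy the braid relations of the star with centre $0$ and $n$ legs \cite{ST}. Denote its Artin group by $\Br$. The group $K_0(\KK)/(\theta-1)$ is the root lattice of the star, with simple roots $\alpha_j=[S_j]$, and $T_j$ acts on it as the simple reflection $s_j$.

\begin{lem}\label{twist}
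Let $M\in\HH$.

(i) $T_jM$ has cohomology only in degrees $0$ and $1$. It lies in $\HH$ if $\Hom^0(M,S_j)=0$.

(ii) $T_j^{-1}M$ has cohomology only in degrees $-1$ and $0$, and $H^{-1}$ is a sum of objects $\theta^wS_j$.
\end{lem}

\begin{proof}
There is an exact triangle $\bigoplus_mV^m[-m]\to M\to T_jM$, where $V^m$ is a sum of $\dim\Hom^m(S_j,M)$ objects of the form $\theta^wS_j$. By \eqref{CY} only $m=0,1,2$ occur. The evaluation map $V^0\to M$ is injective, because the $\theta^wS_j$ are simple. Thus $H^{-1}(T_jM)=0$ and $H^1(T_jM)=V^2$. By \eqref{CY}, $V^2=0$ when $\Hom^0(M,S_j)=0$. Part (ii) is dual.
\end{proof}

\subsection{Reduction in the Dynkin cases}

\begin{lem}\label{word}
Let $v=s_{j_1}\cdots s_{j_r}$ be a reduced word, and put $g=T_{j_r}\cdots T_{j_1}$. Then objects of $g^{-1}\HH$ have cohomology only in degrees $-1$ and $0$. The object $g^{-1}S_j$ lies in $\HH$ if the root $v\alpha_j$ is positive, and in $\HH[1]$ if it is negative.
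\end{lem}

\begin{proof}
The first assertion implies the second. Indeed, it says that $g^{-1}\HH$ is a tilt of $\HH$. Each of its objects $X$ is then an extension of $H^0(X)$ by $H^{-1}(X)[1]$ inside $g^{-1}\HH$. If $X$ is simple, one of these terms vanishes, and the class of $X$ tells us which.

We prove the first assertion by induction on $r$. If $vs_j$ is reduced, then $v\alpha_j>0$, so $X=g^{-1}S_j\in\HH$. By Lemma \ref{twist}(ii), objects of $g^{-1}T_j^{-1}\HH$ are extensions of objects of $g^{-1}\HH$ and objects $\theta^wX[1]$. All of these have cohomology in degrees $-1$ and $0$.
\end{proof}

For the rest of this section $n=2$ or $3$, so the Weyl group is finite.

\begin{prop}\label{reduce}
Let $Y_1,\dots,Y_l\in\KK$ satisfy $\Hom^{<0}(Y_a,Y_{a'})=0$ and $\dim\Hom^0(Y_a,Y_{a'})=\delta_{aa'}$. Then there are $\beta\in\Br$ and $k\in\Z$ such that every $\beta(Y_a)[k]$ is a simple object of $\HH$.
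\end{prop}

\begin{proof}
Put $Y=\bigoplus Y_a$. After a shift, $Y$ has cohomology in degrees $[0,b]$ for some $b\ge0$. Call $j$ \emph{admissible} if
$$\Hom^0(S_j,H^0Y)\ne0\quad\text{and}\quad\Hom^0(H^bY,S_j)=0.$$
In that case $T_jY$ again has cohomology in $[0,b]$, by Lemma \ref{twist}(i). We replace $Y$ by $T_jY$ and repeat, keeping $b$ fixed.

This process stops. Suppose that it has used $j_1,\dots,j_r$, that the word $v=s_{j_1}\cdots s_{j_r}$ is reduced, and that $j$ is admissible for $gY$, where $g=T_{j_r}\cdots T_{j_1}$. Then
$$\Hom^0(g^{-1}S_j,Y)=\Hom^0(S_j,H^0(gY))\ne0.$$
Since $Y$ has no cohomology in negative degrees, $g^{-1}S_j\notin\HH[1]$. By Lemma \ref{word}, $v\alpha_j>0$, so $vs_j$ is reduced. The number of steps is therefore at most the length of the longest element.

So we may assume that no index is admissible. If $b>0$, then
$$\Hom^0(H^bY,H^0Y)=\Hom^{-b}(Y,Y)=0,$$
so any simple subobject of $H^0Y$ would give an admissible index. Hence $H^0Y=0$, and we continue by induction on $b$.

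If $b=0$, let $S$ be a simple subobject of $Y_a$. As its index is not admissible, $S$ is a quotient of some $\theta^wY_{a'}$. The composite $\theta^wY_{a'}\to S\to Y_a$ is non-zero, hence an isomorphism by hypothesis. Thus $Y_a=S$.
\end{proof}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
Let $E$ be spherical. By \eqref{det} and Proposition \ref{equiv}, there is $u\in U$ such that $uE$ lifts to an object $Y\in\KK$. By \eqref{CY}, $\Hom^*(Y,Y)=\C\oplus\C[-2]$. Proposition \ref{reduce} shows that $E$ is a shift of $u^{-1}\beta(G_j)$ for some $\beta\in\Br$ and some $j$.

The element $u^{-1}$ is the product of a line bundle and an automorphism of $C$. Automorphisms commute with $T_\OO$, normalize $\Pic(C)$, fix $\OO_C$, and permute the smooth points. Finally, $\OO_C$ is in the orbit of $\OO_{p_1}$, because $T_\OO(\OO(p_1))\simeq\OO_{p_1}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
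{\bf Step 1.} \emph{The groups $\mathbf G$, $\Br$, $\mathfrak S_n$ and the shift generate $\Aut\Perf(C)$.}

Let $\Phi$ be an autoequivalence. It acts on the quotient $\Z^{n+1}$ of $K_0(\Perf C)$ by its divisible subgroup. So the vectors $(r,d)(\Phi G_j)$ form a basis of $\Z^{n+1}$. By \eqref{det}, after composing with an element of $U$ we have $c(\Phi G_j)=0$ for all $j$. By Proposition \ref{equiv}, each $\Phi(S_j)$ then lifts to an object $Y_j\in\KK$.

Choose the lifts so that the lines $\Ext^1(Y_0,Y_i)$ have weight $0$. The graded spaces $\Hom^*(Y_i,Y_j)$ are then the same as those for the $S_j$. By Proposition \ref{reduce}, after composing with a braid we have $\Phi(G_j)\simeq G_{\pi(j)}[k_j]$. The permutation $\pi$ is an automorphism of the star, so it fixes $0$. All the $k_j$ are equal, since $\Hom(G_0,G_i)\ne0$. Lemma \ref{rigid} finishes this step.

{\bf Step 2.} \emph{The subgroup $\mathbf G$ is normal.}

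It suffices to conjugate by $T_\OO^{\pm1}$. For $v$ in a neighbourhood of $1\in\mathbf G$, the functor $T_\OO^{\pm1}vT_\OO^{\mp1}$ sends $G_0$ to a line bundle of multidegree zero, and sends $G_i$ to a smooth point of the $i$th component. This is because both conditions are open. Composing with an element of $U$ and applying Lemma \ref{rigid}, we see that the functor lies in $\mathbf G$. Such a neighbourhood generates the connected group $\mathbf G$.

{\bf Step 3.} \emph{The relations.}

We now have a surjection $(\Br\rtimes\mathfrak S_n)\times\Z\to\Aut\Perf(C)/\mathbf G$. Apply Lemma \ref{word} to the longest element. It shows that $\Delta$ permutes the $G_j$, up to a common shift, by the opposition involution of the Dynkin diagram. This involution is the transposition $\sigma$ for $n=2$ and is trivial for $n=3$.

To find the shift, put $D=\sum p_i$ and $\gamma=T_\OO\circ\OO(D)$. Then $\Delta=\gamma^n$ for $n=2,3$.
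\begin{itemize}
\item For $n=2$ we have $\gamma(\OO)=\OO(-D)[1]$, so $\gamma^2(\OO)=\OO[1]$.
\item For $n=3$, embed $C$ in $\mathbb P^2$ by $D$. Then $\gamma(\OO)=\Omega_{\mathbb P^2}(1)|_C[1]$. The Koszul complex gives $\gamma^2(\OO)=\OO(-D)[2]$, so $\gamma^3(\OO)=\OO[2]$.
\end{itemize}
By Lemma \ref{rigid}, the following hold modulo $\mathbf G$:
\begin{equation}\label{rel}
\Delta=\sigma[1]\quad(n=2),\qquad\Delta=[2]\quad(n=3).
\end{equation}

Conversely, suppose $\beta\pi[k]\in\mathbf G$, with $\beta\in\Br$ and $\pi\in\mathfrak S_n$. The object $G_j$ is the only $\G_m$-invariant member of its $\mathbf G$-orbit, and its linearization is unique up to a character. So $\beta$ permutes the $S_j\in\KK$ up to shifts and powers of $\theta$.

In the triangulated hull of the dg orbit category $\KK/\theta$, the $S_j$ form an ADE configuration of 2-spherical objects. There $\beta$ permutes the twists $T_j$ by conjugation. The Artin group acts faithfully on a category with such a configuration \cite{BT}. Hence conjugation by $\beta$ permutes the standard generators of $\Br$, and so $\beta$ is a power of $\Delta$ \cite{BS}.

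Using \eqref{rel}, we reduce to the case $\beta=1$. Clearly $\pi[k]\in\mathbf G$ only if $\pi=1$ and $k=0$. Thus \eqref{rel} is the only relation, and the quotient is $\Lambda_n$.
\end{proof}

\section{Elliptic surfaces}

\subsection{Chains of $(-2)$-curves}

Let $Z$ be an $A_m$-chain of $(-2)$-curves on a smooth surface. Let $D_Z$ be the category of bounded coherent complexes supported on $Z$, and let $B_Z$ be generated by the twists $T_{\OO_\Gamma(a)}$ with $\Gamma\subset Z$. We need three results of Ishii and Uehara \cite[Lem.\ 4.15, Props.\ 1.6, 1.7]{IU}.
\begin{enumerate}
\item[(a)] $T_{\OO_\Gamma(a-1)}T_{\OO_\Gamma(a)}\simeq\OO(\Gamma)$ for every $(-2)$-curve $\Gamma$.
\item[(b)] Every 2-spherical object of $D_Z$ is in the $B_Z$-orbit of a shift of some $\OO_\Gamma(a)$.
\item[(c)] For every autoequivalence $\Psi$ of $D_Z$ there is $b\in B_Z$ such that $b\Psi$ sends structure sheaves of points to shifts of such sheaves.
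\end{enumerate}

\subsection{The neighbourhood of a reduced fibre}

Let $R=\C[[t]]$, and let $X\to\operatorname{Spec}R$ be a minimal regular genus $1$ fibration whose special fibre $C$ is reduced and reducible. Each smooth point of $C$ lies on a section. Removing any one component from $C$ leaves a chain. All functors in this subsection are $R$-linear.

Let $B$ be generated by the twists $T_{\OO_\Gamma(a)}$ with $\Gamma\subset C$. Let $\St$ be generated by $\Pic(X)$, $\Aut(X/R)$ and the shift. It normalizes $B$. By (a), the line bundles of vertical divisors lie in $B$.

Let $T$ be the relative twist, $T(E)=\operatorname{Cone}(R\Gamma(E)\otimes_R\OO_X\to E)$. It restricts to $T_\OO$ on both fibres and commutes with $\Aut(X/R)$. For a section $s$ we have
\begin{equation}\label{T}
T(\OO(s))\simeq\OO_s,\qquad T(\OO_s)\simeq\OO(-s)[1],\qquad T(\OO)\simeq\OO.
\end{equation}
The functors $T$ and $\OO(s)$ are the relative twists in $\OO$ and $\OO_s$. By \eqref{T} they satisfy the braid relation.

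\begin{lem}\label{section}
If an autoequivalence $\Psi$ satisfies $\Psi(\OO_s)\simeq\OO_{s'}[k]$ for two sections $s$ and $s'$, then $\Psi\in B\cdot\St$.
\end{lem}

\begin{proof}
Let $Z$ and $Z'$ be the chains of components of $C$ that miss $s$ and $s'$ respectively. For $\Gamma\subset Z$, the object $\Psi(\OO_\Gamma(a))$ is supported on $C$ and is orthogonal to $\OO_{s'}$. So its support misses $s'$.

The support is connected. It is not a point, because a simple object with no negative Ext groups supported at a point is a shifted skyscraper. Hence it lies in $Z'$. The same argument applies to $\Psi^{-1}$, so $\Psi(D_Z)=D_{Z'}$.

The two chains have isomorphic formal neighbourhoods. By (c), after composing with an element of $B_{Z'}$, the functor $\Psi$ sends points of $Z$ to shifted points. If $x\in C\setminus Z$, then $\Psi(\OO_x)$ is orthogonal to $D_{Z'}$. Its support is therefore a proper subset of the affine curve $C\setminus Z'$ that is complete, hence finite. So $\Psi(\OO_x)$ is also a shifted point. An autoequivalence that sends all closed points to shifted points lies in $\St$.
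\end{proof}

Let $N$ be the group generated by $B$, $\Aut(X/R)$ and the line bundles of degree $0$ on the generic fibre.

\begin{lem}\label{normal}
The group $N$ is normalized by $\Pic(X)$ and by $T$.
\end{lem}

\begin{proof}
The claim about $\Pic(X)$ is clear. We first show that $T$ normalizes $B$.

By (a), $B$ is generated by the twists in the sheaves $\OO_\Gamma(-1)$ and $\OO_\Gamma$. It is also generated by the twists in $\OO_\Gamma(-1)$ and $\OO_\Gamma(-2)$. The functor $T$ fixes $\OO_\Gamma(-1)$. The exact sequences
$$0\to\OO_{C-\Gamma}(-\Gamma)\to\OO_C\to\OO_\Gamma\to0,\qquad
0\to\OO_\Gamma(-2)\to\OO_C\to\OO_{C-\Gamma}\to0$$
show that $T(\OO_\Gamma)$ and $T^{-1}(\OO_\Gamma(-2))$ are shifts of line bundles on the chain $C-\Gamma$. By (b), the twists in these objects lie in $B$. Hence $T^{\pm1}BT^{\mp1}\subset B$.

Now let $L$ have generic degree $0$, and let $s$ be a section. Then $L(s)\simeq\OO(s'+V)$ for a section $s'$ and a vertical divisor $V$. Since $\OO(V)\in B$, \eqref{T} gives
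$$TLT^{-1}(\OO_s)\simeq T(\OO(s'+V))\simeq b(\OO_{s'})\quad\text{for some }b\in B.$$
By Lemma \ref{section}, $TLT^{-1}\in B\cdot\St$. On the generic fibre this functor preserves rank and degree, and sends a point to a point without shift. So it lies in $N$. The functor $T^{-1}LT$ is treated in the same way, using $L(-s)$.
\end{proof}

\begin{prop}\label{local}
Let $\Phi$ be an autoequivalence of $D^b(X)$ whose restriction to the generic fibre is tensoring with a line bundle. Then $\Phi\in B\cdot\St$.
\end{prop}

\begin{proof}
Choose a section $s_0$. We have $R\Hom(\Phi\OO_{s_0},\Phi\OO_{s_0})\simeq R\oplus R[-1]$, so the derived restriction of $\Phi(\OO_{s_0})$ to $C$ is spherical. Apply Theorem A if $C$ has type III or IV. If $C$ has type $\mathrm I_n$, apply the same statement for cycles, which is due to Opper \cite{Opp}.

The map $\Pic(X)\to\Pic(C)$ is surjective. So there is $g\in\langle T,\Pic(X)\rangle$ such that $g^{-1}\Phi(\OO_{s_0})$ restricts to a shifted smooth point of $C$. By Nakayama's lemma it is a shift of $\OO_s$ for some section $s$. Thus $\Phi(\OO_{s_0})$ is a shift of $g(\OO_s)$.

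Write $L=\OO(s)$. By Lemma \ref{normal}, $g=\nu h$ with $\nu\in N$ and $h\in\langle T,L\rangle$. The object $h(\OO_s)$ has generic rank $0$, because $\Phi(\OO_{s_0})$ does.

The group $\langle T,L\rangle$ is a quotient of the braid group on three strands. That group acts on rank and degree through its standard surjection onto $\mathrm{SL}_2(\Z)$, whose kernel is generated by $(TL)^6$. The element $(TL)^3$ maps to $-1$, and $L$ generates the stabilizer of the class of a point in $\mathrm{SL}_2(\Z)$. Hence $h\in\langle L,(TL)^3\rangle$.

Now $L(\OO_s)\simeq\OO_s$, and $(TL)^3(\OO_s)\simeq\OO_s[1]$ by \eqref{T}. So $\Phi(\OO_{s_0})$ is a shift of $\nu(\OO_s)$. The latter equals $b(\OO_{s'})$ for some $b\in B$ and some section $s'$. Apply Lemma \ref{section} to $b^{-1}\Phi$.
\end{proof}

\subsection{Proof of Theorem C}

Let $f:S\to\Sigma$ be the elliptic fibration, and let $\Phi\in\ker\Theta$. After composing $\Phi$ with an even shift and an automorphism of $S$, we may assume that $\Phi(\OO_x)\simeq\OO_x$ for general $x$ \cite[\S4]{Ueh}. It suffices to prove that $\Phi\in B\cdot\Pic(S)$. The line bundle that appears then has fibre degree $0$, because $\Theta(\Phi)=1$.

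{\bf Step 1.} \emph{$\Phi$ preserves fibres.}

For every $x\in S$, the object $\Phi(\OO_x)$ has connected support and is invariant under $\otimes\omega_S$. Since $\kappa(S)\ne0$, its support lies in one fibre. The support of the kernel $P$ of $\Phi$ contains the diagonal, so this is the fibre through $x$.

{\bf Step 2.} \emph{Irreducible fibres.}

Suppose that the fibre through $x$ is irreducible, possibly multiple. Let $M$ be a non-zero cohomology sheaf of $E=\Phi(\OO_x)$. Then $\chi(M,M)=-c_1(M)^2=0$ and $M\otimes\omega_S\simeq M$. Hence
$$\dim\Ext^1(M,M)=2\dim\Hom(M,M)\ge2.$$
The sum of these dimensions over all cohomology sheaves is at most $\dim\Ext^1(E,E)=2$ \cite[Lem.\ 2.9]{BM}. So $E$ is a shifted sheaf. It has the numerical class of a point, so it is a shifted point.

{\bf Step 3.} \emph{Reducible fibres.}

Let $V\subset\Sigma$ be an affine neighbourhood, with an \'etale coordinate $t$, of a point with reducible fibre. Put $S_V=f^{-1}(V)$. By Step 1, $\Phi$ restricts to an autoequivalence of $D^b(S_V)$. On $S_V\times S_V$ we therefore have $\Ext^{<0}(P,P)=0$ and $\Hom(P,P)=\OO(V)$.

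The function $t\otimes1-1\otimes t$ acts on $P$ by an element of $\OO(V)$. This element is zero, as one sees at general points. The obstructions to extending a null-homotopy to an action of the Koszul dg algebra of this function lie in $\Ext^{<0}(P,P)=0$. So $P$ is pushed forward from $S_V\times_VS_V$. The same holds for the kernel of $\Phi^{-1}$.

We can thus base change $\Phi$ to the completed local ring of $\Sigma$ at the chosen point. By Step 2, it acts on the generic fibre as tensoring with a line bundle. Proposition \ref{local} gives a word $b$ in the twists attached to this fibre such that $b\Phi$ sends its points to shifted points. The word $b$ defines an autoequivalence of $D^b(S)$ which fixes the points of all other fibres.

After treating each reducible fibre in turn, we obtain $b\in B$ such that $b\Phi$ sends every point of $S$ to a shifted point, and fixes the general point. Such a functor is tensoring with a line bundle. \qed

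\end{document}
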